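\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\def\C{{\mathbf{C}}}
\def\Ree{{\mathrm{Re}\,}}
\title{A short proof of the limit law for high energy
eigenfunctions of one-dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eremenko, Gabrielov and Shapiro found the limit of
$n^{-1}\log|Y_n|$ in the complex plane, where $Y_n$ are the rescaled
eigenfunctions of a Schr\"odinger operator with a polynomial
potential. We prove their theorem in full without constructing WKB
solutions. A monotonicity formula confines the normalized logarithmic
derivative of $Y_n$ to a half-plane, and the Schwarz lemma then gives
its limit. Their description of the Stokes complex is obtained from
one elementary inequality.
\end{abstract}

\noindent
{\bf 1. Introduction}
\vspace{.1in}

Fix integers $d\geq 2$ and $1\leq\ell\leq d-1$, and consider the
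eigenvalue problem
\begin{equation}\label{eq}
-y''+Py=\lambda y,\qquad
P(z)=(-1)^\ell(iz)^d+\sum_{k=1}^{d-1}a_kz^k,\quad a_k\in\C,
\end{equation}
in which $y$ must tend to zero along the two rays
\begin{equation}\label{bc}
R^\pm=\{re^{i\theta_\pm}:r>0\},\qquad
\theta_\pm=-\frac{\pi}{2}\pm\frac{(\ell+1)\pi}{d+2}.
\end{equation}
This covers the self-adjoint problems on the real line ($\ell=d/2$
and real $a_k$) and the $PT$-symmetric ones. For the eigenvalues we
quote Sibuya \cite{Sibuya} and Shin \cite{Shin}.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em The eigenvalues of $(\ref{eq}),(\ref{bc})$
form a sequence with}
$$\lambda_n\sim(c_{d,\ell}\,n)^{2d/(d+2)},\quad n\to\infty,\qquad
c_{d,\ell}=\frac{\sqrt{\pi}\,\Gamma(3/2+1/d)}
{\sin(\ell\pi/d)\,\Gamma(1+1/d)}.$$

Eremenko, Gabrielov and Shapiro \cite{EGS} determined the behavior of
the corresponding eigenfunctions and of their complex zeros. Theorems
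1 and~2 below are theirs, and this note gives simpler proofs of both.
No lemma of \cite{EGS} is used. Beyond elementary function theory we
rely on Theorem~A and on the textbook facts (i)--(iii) below. These
are also quoted in \cite{EGS}, and they are needed already to state
the result.

The limit is expressed through the polynomial
$$Q(z)=(-1)^\ell(iz)^d-1,$$
whose zeros, the {\em turning points}, are simple and lie on the unit
circle. A {\em Stokes line} is a maximal arc with $Q\,dz^2<0$ that
issues from a turning point. It is {\em short} if it joins two
turning points. The turning points and Stokes lines form the
{\em Stokes graph}, whose complementary components are the
{\em Stokes regions}. The whole picture is the {\em Stokes complex}.
The general theory \cite{Evgr,Fedor,Strebel} gives the following.

\begin{itemize}
\item[(i)] Three Stokes lines leave each turning point, at equal
angles. Each is short or goes to infinity. The Stokes graph has no
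cycles.
\item[(ii)] A primitive of $\sqrt{Q}$ maps each Stokes region
conformally onto a vertical strip or onto a left or right half-plane,
and extends to a homeomorphism of the closures.
\item[(iii)] There are $d+2$ regions of the half-plane type. They are
asymptotic to the $d+2$ equal sectors whose bisectors are the rays
with
\begin{equation}\label{ray}
Q(re^{i\theta})e^{2i\theta}\sim r^d,\quad r\to\infty.
\end{equation}
\end{itemize}

\noindent
{\bf Theorem 1.} {\em The reflection $z\mapsto-\overline{z}$ preserves
the Stokes complex. If $v$ is a turning point and $\Ree v\neq0$, then
a short Stokes line joins $v$ to $-\overline{v}$.}
\vspace{.1in}

As observed in \cite{EGS}, this determines the complex. Let
$v_1,\dots,v_m$ be the turning points with positive real part, and
$S_1,\dots,S_m$ their short lines. Each $S_j$ is symmetric and crosses
the imaginary axis once, and we number them in the upward order of the
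crossings. If another Stokes line from $v_j$ reached this axis or a
turning point, then by reflection the graph would have a cycle. So the
other two lines from $v_j$ go to infinity in the open right
half-plane. If $v=\pm i$ is a turning point, then $\{tv:t>1\}$ is a
Stokes line, and for the same reason the other two lines from $v$ go
to infinity, one on each side of the axis.

Thus the unbounded lines from a turning point cut off regions that
miss the imaginary axis: one at each $v_j$ and $-\overline{v_j}$, and
two at each turning point on the axis. They contain no part of the
graph, because every component of the graph meets the axis. We call
them the {\em lateral} Stokes regions. The lines $S_j$ divide the rest
of the plane into symmetric {\em central} regions $C_0,\dots,C_m$,
with $S_j$ between $C_{j-1}$ and $C_j$. The lateral region at $v_j$ or
$-\overline{v_j}$ has a {\em lower side} bordering $C_{j-1}$ and an
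{\em upper side} bordering $C_j$. Lateral regions at $i$, if present,
border $C_m$, and those at $-i$ border $C_0$.

The rays $R^\pm$ satisfy (\ref{ray}), so their far parts lie in two
regions $\omega^\pm$ of the half-plane type, which are mirror images
of each other. Since $2\leq\ell+1\leq d$, their sectors are distinct
and not adjacent. Hence $\omega^+$ and $\omega^-$ are the lateral
regions at $v_p$ and $-\overline{v_p}$ for some $p$. In this notation
the {\em exceptional} Stokes lines of \cite{EGS} are:
\begin{itemize}
\item the short line $S_p$;
\item the upper sides of the lateral regions at $v_j$ and
$-\overline{v_j}$ for $j>p$, and their lower sides for $j<p$;
\item the ray $\{tv:t>1\}$, whenever $v=\pm i$ is a turning point.
\end{itemize}
Let $E$ be the union of their closures, and $\Omega=\C\setminus E$.

The set $E$ consists of disjoint arcs. One joins two turning points,
and each of the others joins a turning point to infinity. So $\Omega$
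is a dense connected open set, in which $\sqrt{Q}$ has a single-valued
branch $q$. Since $\Ree(q\,dz)=0$ along both banks of each arc,
$$u(z)=\Ree\int_0^zq(t)\,dt$$
is a single-valued harmonic function in $\Omega$ with a continuous
extension to $\C$. We fix the sign of $q$ so that $u\to-\infty$ along
$R^+$. Lemma~1 will show that $u\to-\infty$ along $R^-$ as well.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $y_n$ be an eigenfunction of
$(\ref{eq}),(\ref{bc})$ with eigenvalue $\lambda_n$ and with
$|y_n(0)|+|y_n'(0)|=1$. Let $Y_n(z)=y_n(\lambda_n^{1/d}z)$, with the
principal value of the root. Then
$$\frac1n\log|Y_n|\to c_{d,\ell}\,u,\quad n\to\infty,$$
uniformly on compact subsets of $\Omega$, and also in
$L^1_{\rm loc}(\C)$, hence as distributions in $\C$.}
\vspace{.1in}

\noindent
{\bf Corollary.} {\em If $\nu_n$ is the counting measure of the zeros
of $Y_n$, then $\nu_n/n$ tends weakly to the measure
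$\pi^{-1}c_{d,\ell}\sqrt{|Q|}\,|dz|$ on $E$.}
\vspace{.1in}

For $d=2$ this is the semicircle law $(2/\pi)\sqrt{1-x^2}\,dx$. The
factor $\pi^{-1}$ is omitted in the arXiv version of \cite{EGS}.

In \cite{EGS}, Theorem~1 is proved in five steps, by an induction over
the turning points that compares trajectories of rotated
differentials. Here all the short lines appear at once, as preimages
of chords of a disc. For Theorem~2, the authors of \cite{EGS} cover
$\Omega$ by canonical regions and show that admissible subsets of
these persist when $Q$ is perturbed. They then construct WKB solutions
from an integral equation, identify them with the eigenfunctions, and
apply a compactness theorem for subharmonic functions. We need none of
these steps. We work with the eigenfunction itself and with the Stokes
complex of $Q$ alone, and the only information carried from infinity
into $\Omega$ is the sign of a Hermitian form (Lemma~2).
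\vspace{.2in}

\noindent
{\bf 2. Proofs}
\vspace{.1in}

{\em Proof of Theorem 1.} The symmetry follows from
$Q(-\overline{z})=\overline{Q(z)}$. For $|z|\leq1$ put
$$\phi(z)=\int_0^z\sqrt{-Q(t)}\,dt
=z\int_0^1\sqrt{1-(-1)^\ell(iz)^dt^d}\,dt,\qquad
\rho=\int_0^1\sqrt{1-t^d}\,dt,$$
with principal square roots. We have $\Ree\phi'>0$ for $|z|<1$, so
integration along segments shows that $\phi$ is injective on the
closed disc (the Noshiro--Warschawski argument). Since
$\Ree\sqrt{w}\geq\sqrt{\Ree w}$ when $\Ree w\geq0$,
\begin{equation}\label{disc}
|\phi(z)|\geq\Ree\frac{\phi(z)}{z}\geq\rho,\quad |z|=1.
\end{equation}
As $\phi(0)=0$, the image of the open unit disc contains the disc
$|w|<\rho$. At every turning point, $\phi(v)=\rho v$. The chord from
$\rho v$ to $-\rho\overline{v}$ is horizontal and
$Q\,dz^2=-d\phi^2$, so the preimage of this chord is a Stokes line
from $v$ to $-\overline{v}$. This proves Theorem~1.
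\vspace{.1in}

We turn to Theorem~2. An {\em ascending path} is a piecewise smooth
curve $\gamma:(-\infty,0]\to\Omega$, parametrized by arc length, which
comes from infinity along $R^+$ or $R^-$ and satisfies
$(u\circ\gamma)'=\Ree(q\gamma')>0$. At corners this is required of
both one-sided derivatives. By (\ref{ray}) and compactness, there is
then $s>0$ such that
\begin{equation}\label{s}
\Ree(q\gamma')\geq s|q|\quad\mbox{and}\quad|q|\geq s
\quad\mbox{on }\gamma.
\end{equation}
We call $\gamma$ {\em $s$-ascending} when (\ref{s}) holds.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em We have $u\to-\infty$ along $R^-$. For each compact
set $K\subset\Omega$ there is $s>0$ such that every point of $K$ is
the endpoint of an $s$-ascending path.}
\vspace{.1in}

{\em Proof.} Say that a point is {\em reached} if an ascending path
ends there. By (ii), on each boundary component of a Stokes region $D$
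we have either $u=\inf_Du$ or $u=\sup_Du$. Call the component the
{\em entrance} or the {\em exit} of $D$ accordingly. We make two
observations.

(a) Let $z_1,z_2\in\overline{D}\cap\Omega$ and $u(z_1)<u(z_2)$. If
$z_1$ is reached, so is $z_2$: join them by a straight segment in the
coordinate $\int q\,dz$. In particular, once one point of the entrance
is reached, so are all points of $D$ and all points of $\Omega$ on its
exit.

(b) A non-exceptional Stokes line lies on the exit of one adjacent
region and on the entrance of the other, because $\nabla u\neq0$ in
$\Omega$.

By the choice of $q$, the boundary of $\omega^+$ is its exit. By (b),
the upper side of $\omega^+$ lies on the entrance of $C_p$. This
entrance continues along $S_p$ and the upper side of $\omega^-$. So
the boundary of $\omega^-$ is its exit, and (\ref{ray}) gives
$u\to-\infty$ along $R^-$. Far points of $R^\pm$ are therefore reached
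along these rays, and by (a) all of $\overline{\omega^\pm}\cap\Omega$
is reached.

Now let $j\geq p$, and suppose that the entrance of $C_j$ contains
$S_j$ and has a reached point, as is the case for $j=p$. Then $C_j$ is
reached. If $j<m$, the exit of $C_j$ consists of $S_{j+1}$ and the
lower sides of the two lateral regions at its ends. None of these
three lines is exceptional. By (a) and (b) they are reached, so are
the two lateral regions, and the hypothesis holds for $j+1$. If $j=m$,
then either $C_m$ has no exit, or its exit consists of the two
non-exceptional lines from $i$, through which both lateral regions at
$i$ are reached. The same argument runs downward from the lower side
of $\omega^+$ through $C_{p-1},\dots,C_0$. Thus all of $\Omega$ is
reached.

Finally, given $b\in\Omega$, take an ascending path ending at
$b'=b-\delta\,\overline{q(b)}$, with small $\delta>0$, and append the
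segment $[b',z]$. For all $z$ near $b$ these paths are $s$-ascending
with a common $s$. Finitely many such neighborhoods cover $K$, which
proves the lemma.
\vspace{.1in}

To keep the rays $R^\pm$ in place, we rescale by a positive factor.
Put
$$W_n(z)=y_n(|\lambda_n|^{1/d}z),\qquad
h_n=|\lambda_n|^{(d+2)/(2d)}.$$
Then $W_n\to0$ along $R^\pm$, and
\begin{equation}\label{ode}
W_n''=h_n^2Q_nW_n,\qquad
Q_n(z)=\frac{P(|\lambda_n|^{1/d}z)-\lambda_n}{|\lambda_n|}.
\end{equation}
By Theorem~A, $h_n\sim c_{d,\ell}\,n$ and $\arg\lambda_n\to0$, so the
coefficients of $Q_n$ tend to those of $Q$. In $\Omega$ put
$Z_n=W_n'/(h_nq)$. Equation (\ref{ode}) becomes
\begin{equation}\label{sys}
W_n'=h_nq\,Z_n,\qquad Z_n'=h_nq\,(W_n+\alpha_nW_n+\beta_nZ_n),
\end{equation}
where $\alpha_n=Q_n/Q-1$ and $\beta_n=-Q'/(2h_nq^3)$. On the set
$\{|q|\geq s\}$ the functions $z^k/Q$, $0\leq k\leq d$, are bounded.
Hence for each $s>0$,
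\begin{equation}\label{small}
\epsilon_n:=|\alpha_n|+|\beta_n|\to0\quad
\mbox{uniformly on }\{|q|\geq s\}.
\end{equation}

\noindent
{\bf Lemma 2.} {\em For each $s>0$ there is $n_0(s)$ such that, for
$n\geq n_0(s)$, we have $\Ree(\overline{W_n}Z_n)>0$ at the endpoint of
every $s$-ascending path.}
\vspace{.1in}

{\em Proof.} Take $n$ so large that $\epsilon_n<s$ on $\{|q|\geq s\}$,
and drop the index $n$. Let $H(t)$ be the value of
$\Ree(\overline{W}Z)$ at $\gamma(t)$. By (\ref{sys}) and (\ref{s}),
\begin{align*}
H'&=h\,\Ree(q\gamma')\,(|W|^2+|Z|^2)
+h\,\Ree\bigl(q\gamma'(\alpha|W|^2+\beta\overline{W}Z)\bigr)\\
&\geq h|q|\,(s-\epsilon)\,(|W|^2+|Z|^2)>0.
\end{align*}
It remains to see that $H(-\infty)=0$. On $R^\pm$, as $r=|z|\to\infty$,
we have $W=o(1)$, and so $W''=o(r^d)$ by (\ref{ode}). Taylor's formula
along the ray with step $r^{-d/2}$ gives $W'=o(r^{d/2})$, that is,
$Z=o(1)$. This proves the lemma.
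\vspace{.1in}

{\em Completion of the proof of Theorem 2.}
\vspace{.05in}

{\em Step 1. The logarithmic derivative.} Let $K\subset\Omega$ be
compact, and choose $r>0$ so that the closed $r$-neighborhood of $K$
lies in $\Omega$. By Lemmas 1 and 2, for large $n$ the function $W_n$
has no zeros in this neighborhood, and
$$f_n=\frac{Z_n}{W_n}=\frac{W_n'}{h_nqW_n}$$
has positive real part there. The Schwarz lemma for maps of a disc
into a half-plane gives $|f_n'|\leq2\,\Ree f_n/r\leq2|f_n|/r$ on $K$.
By (\ref{sys}), $f_n$ satisfies the Riccati equation
$$(f_n-1)(f_n+1)=\alpha_n+\beta_nf_n-\frac{f_n'}{h_nq}.$$
Since $\Ree f_n>0$, we have $|f_n+1|\geq\max\{1,|f_n|\}$. Dividing by
$f_n+1$ and using (\ref{small}), we get
\begin{equation}\label{f}
|f_n-1|\leq\epsilon_n+\frac{2}{rh_n|q|}\to0
\quad\mbox{uniformly on }K.
\end{equation}

{\em Step 2. Uniform convergence.} The vector
$\mathbf{w}_n=(W_n,W_n'/h_n)$ never vanishes. Using the Euclidean
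norm, put
$$u_n=\frac{1}{h_n}\log|W_n|,\qquad
U_n=\frac{1}{h_n}\log\|\mathbf{w}_n\|\geq u_n.$$
By (\ref{ode}), $\|\mathbf{w}_n'\|\leq h_n(1+|Q_n|)\|\mathbf{w}_n\|$,
so $|\nabla U_n|\leq1+|Q_n|$ in the whole plane. Also
$\mathbf{w}_n(0)=(y_n(0),|\lambda_n|^{-1/2}y_n'(0))$, so the
normalization of $y_n$ gives $U_n(0)\to0$. By the Arzel\`a--Ascoli
theorem, the sequence $U_n$ is precompact for locally uniform
convergence in $\C$. Let $U$ be a limit function. It is locally
Lipschitz, and $U(0)=0$. By (\ref{f}), locally uniformly in $\Omega$,
$$U_n-u_n=\frac{\log(1+|qf_n|^2)}{2h_n}\to0,\qquad
du_n=\Ree(qf_n\,dz)\to du.$$
So $U-u$ is constant in $\Omega$, hence in $\C$ by continuity, and it
vanishes at $0$. Therefore $U_n\to u$ locally uniformly in $\C$, and
$u_n\to u$ locally uniformly in $\Omega$.
\vspace{.05in}

{\em Step 3. Convergence in $L^1_{\rm loc}$.} Fix a bounded measurable
set $X$, and let $0<\delta<1$. As $\Omega$ is dense, $X$ can be covered
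by $O(\delta^{-2})$ discs of radius $\delta$ with centers in $\Omega$.
For such a disc $B$ with center $b$, the mean value inequality for the
subharmonic function $u_n$, together with Step~2, gives
$$0\leq\int_B(U_n-u_n)\leq\int_B\bigl(U_n-u_n(b)\bigr)
\to\int_B\bigl(u-u(b)\bigr)=O(\delta^3).$$
The integrals are with respect to area, and the constant depends only
on $X$ because $u$ is locally Lipschitz. Summing over the discs, we
obtain $\limsup\int_X(U_n-u_n)=O(\delta)$ for every $\delta$. Hence
$u_n\to u$ in $L^1(X)$.

Finally,
$$\frac1n\log|Y_n(z)|=\frac{h_n}{n}\,u_n(e^{i\tau_n}z),\qquad
\frac{h_n}{n}\to c_{d,\ell},\quad
\tau_n=\frac{\arg\lambda_n}{d}\to0.$$
Since $u$ is continuous and $\Omega$ is open, these small rotations
affect neither kind of convergence. Theorem~2 is proved.
\vspace{.1in}

{\em Proof of the Corollary.} Applying $(2\pi)^{-1}\Delta$ in
Theorem~2, we see that $\nu_n/n\to(2\pi)^{-1}c_{d,\ell}\Delta u$ as
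distributions. The convergence is then weak convergence of measures,
because $\nu_n\geq0$. The positive measure $\Delta u$ is supported on
$E$, and it has no atoms since $u$ is locally Lipschitz. Along an
exceptional line, $\nabla u$ is normal to the line, has length $|q|$,
and takes opposite values on the two banks. So
$\Delta u=2|q|\,|dz|$ on $E$.
\vspace{.2in}

{\em Remark.} The closest later works are those of Giller
\cite{Giller}, who extends the results of \cite{EGS} to subdominant
solutions that need not be eigenfunctions, and of Thabet, Braek,
Mansouri and Chouikhi \cite{Thabet} on cubic potentials. Hezari
\cite{Hezari} treated a related semiclassical problem at the same time
as \cite{EGS}. All of them use the complex WKB method. That method
also yields the amplitude $Q^{-1/4}$ and, in \cite{Giller}, the
positions of individual zeros. Theorem~2 does not involve these, and we
do not obtain them.

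Several ingredients above are borrowed. Ascending paths are a version
of the canonical, or progressive, paths of WKB theory
\cite{Fedor,Olver}. The identity in Lemma~2 is a weighted form of
Hille's Green transform \cite[Ch.~11]{Hille}, which Shin \cite{Shin2}
used to find zero-free regions of $PT$-symmetric eigenfunctions.
Increasing indefinite forms are also standard in the theory of
exponential dichotomies \cite{Coppel}. Passing to the limit in the
equation for a logarithmic derivative is a familiar device for
polynomial eigenfunctions \cite{BR,BBS}. The gradient bound in Step~2
is the differential form of the Gronwall estimate in \cite{EGS}.
Giller \cite{Giller} computes that the integral of $\sqrt{Q}$ between
symmetric turning points is pure imaginary. This is a necessary
condition for a short line, and (\ref{disc}) is what supplies the line
itself in our proof. We have not seen elsewhere this use of
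(\ref{disc}), or the derivation of the limit from Lemma~2 and the
Schwarz lemma.

\end{document}
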